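\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}

\title{\bf A short disproof of Simon's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-4em}

\epigraph{Questo \`e un nodo avviluppato, \\ questo \`e un gruppo rintrecciato.}{Jacopo Ferretti, \\ \emph{La Cenerentola}}

\begin{abstract}
We give a short proof, with no computer search, of the theorem of Bolognini and Sentinelli that skeleta of simplices need not be extendably shellable. For all $d \geq 3$ and $n \geq d+12$ we obtain a contractible shellable $d$-dimensional complex on $n$ vertices that is not shelling completable.
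\end{abstract}

\section{Introduction}

A shelling assembles a simplicial complex facet by facet, keeping its topology under control at each step. A shellable complex is called \emph{extendably shellable} if one can never get stuck while doing so. The most natural candidate for this property is the $d$-skeleton $S_{d,n}$ of the simplex on $n$ vertices, where every set of $d+1$ vertices is available as a facet.

\medskip
\noindent {\bf Simon's Conjecture} \cite[Conjecture 4.2.1]{simon}:
\begin{center}
Every partial shelling of $S_{d,n}$ is the beginning of a shelling of $S_{d,n}$.
\end{center}

The statement is true for $d \leq 2$, by work of Bj\"orner and Eriksson \cite{BE}. It is also true for $d \geq n-3$, by work of Bigdeli, Yazdan Pour and Zaare-Nahandi \cite{BYZ} and of Dochtermann \cite{D}. Coleman, Dochtermann, Geist and Oh \cite{CDGO} showed that the shelling of a vertex-decomposable complex can always be completed.

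The conjecture was recently refuted by Bolognini and Sentinelli \cite[Theorem 4.2]{BS}. In each dimension $d \geq 3$ they found a counterexample with $d+13$ vertices and $175$ facets. They select a $2$-dimensional complex on $8$ vertices by an exhaustive computer search, double its vertices, and lift its shelling to dimension $3$ by a case analysis. Oh \cite{Oh} inflated the same complex in higher dimensions, lifting a $1$-decomposition in place of a shelling.

Here we construct a $3$-dimensional counterexample directly, so that neither an exceptional complex nor a lifting theorem is needed. We split $15$ vertices into two sets, of sizes $6$ and $9$, and create the $54$ edges between them three at a time, as dictated by the Chinese remainder theorem. Two of these edges with a common vertex are created at times that differ by at most $1$ or by at least $5$. Since $1+1+1<5$, no shelling step can produce a triangle containing two edges whose times are far apart.

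Two ideas are taken from \cite{BS}. The first is to block a shelling by a full $1$-skeleton together with a family of missing triangles, no $4$-set containing exactly one of them. The second is to reach higher dimensions by coning. Such families of triangles also occur in the work of Lofano and Newman on anticollapses \cite{LN}, and they are the obstructions to weak saturation, in the sense of Bollob\'as \cite{Bol}, for the tetrahedron.

Section \ref{prelim} fixes the notation. Section \ref{steadysec} contains the obstruction (Proposition \ref{obstruction}) and the construction (Definition \ref{ladder} and Theorem \ref{shell}). In Section \ref{contro} we deduce Theorem \ref{main}, which contains \cite[Theorem 4.2]{BS} and saves one vertex.

\section{Notation and preliminaries}\label{prelim}

We write faces as words, so that $xyz$ stands for $\{x,y,z\}$. Sets of two and three vertices are called \emph{edges} and \emph{triangles}, whether or not they are faces of the complex at hand.

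An ordering of the facets of a pure complex is a \emph{shelling} if each facet $F$ after the first contains a unique minimal non-face $R$ of the complex $\Gamma$ generated by the earlier facets. We call $R$ the \emph{new face} of $F$. It is characterized among the subsets of $F$ by
\begin{equation}\label{step}
R \notin \Gamma \qquad \text{and} \qquad F \setminus \{v\} \in \Gamma \ \text{ for every } v \in R,
\end{equation}
because the second condition says that every non-face inside $F$ contains $R$.

We use two standard facts, see e.g.\ \cite[Lecture 8]{Z}.
\begin{itemize}
\item[(a)] If $R \neq F$ at every step, then the complex is contractible. Indeed, each facet after the first is glued along a cone, with apex in $F \setminus R$.
\item[(b)] Let $W$ be a face. If in a shelling we keep only the facets containing $W$ and delete $W$ from them, we get a shelling of the link of $W$. Indeed, $F \setminus W$ has new face $R \setminus W$.
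\end{itemize}

Following \cite{CDGO}, a shellable $d$-dimensional complex on $n$ vertices is \emph{shelling completable} if its shellings can be continued to shellings of $S_{d,n}$.

\section{Steady simplicial complexes}\label{steadysec}

Split the vertices of $S_{3,n}$ into two sides $A$ and $B$. A \emph{cross edge} is an edge with one vertex on each side, so a triangle contains either two cross edges or none.

\begin{dfn}
A \emph{schedule} assigns to each cross edge an integer, its \emph{time}, so that the times of two cross edges with a common vertex never differ by $2$ or by $3$. A triangle is \emph{long} if it contains two cross edges whose times differ by more than $1$. A pure $3$-dimensional complex $\Delta \subseteq S_{3,n}$ is \emph{steady}, for a given schedule, if it contains every edge of $S_{3,n}$ and no long triangle.
\end{dfn}

The point of this definition is that steadiness survives every shelling step.

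\begin{prop}\label{obstruction}
Fix a schedule with at least one long triangle, and let $\Delta$ be steady. Then no shelling of $S_{3,n}$ begins with the facets of $\Delta$.
\end{prop}

\begin{proof}
Since $S_{3,n}$ is not steady, it is enough to show that a facet $F$ added to a steady complex $\Gamma$ in a shelling step contains no long triangle. Suppose that $F=xyzw$ and that $xyz$ is long, with cross edges $xy$ and $xz$. Then $xyz$ is a minimal non-face of $\Gamma$, so it is the new face of $F$. By \eqref{step}, the three triangles of $F$ through $w$ lie in $\Gamma$, hence they are not long. According to the side of $w$, one of
\[
xy,\ xw,\ xz \qquad \text{and} \qquad xy,\ wy,\ wz,\ xz
\]
is a sequence of cross edges. Consecutive terms span a triangle through $w$, so their times differ by at most $1$. Thus the times of $xy$ and $xz$ differ by at most $3$. By the definition of a schedule they differ by at most $1$, a contradiction.
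\end{proof}

It remains to find a shellable steady complex.

\subsection{A periodic schedule and its ladder}

Let $n \geq 15$ and take as sides
\[
A=\{a_0,\ldots,a_5\}, \qquad B=\{b_0,\ldots,b_8\} \cup C,
\]
where $C$ is a set of $n-15$ further vertices. \emph{The index of $a_i$ is read modulo $6$ and the index of $b_j$ modulo $9$.} The set $C$ only serves to adjust the number of vertices, and may be taken empty on a first reading.

Let $T=\{0,1,8,9,16,17\}$, a complete system of residues modulo $6$. We give time $t$ to the edges
\[
a_tb_t,\quad a_{t+1}b_t,\quad a_tb_{t+1} \quad (0 \leq t \leq 17)
\qquad \text{and} \qquad a_tc \quad (t \in T,\ c \in C).
\]

\begin{prop}\label{schedule}
This rule defines a schedule, and $a_0b_0b_6$ is a long triangle.
\end{prop}

\begin{proof}
An edge $a_ib_j$ determines $i-j$ modulo $3$, which distinguishes the first three types of edges above. Given its type, it determines $t$ modulo $6$ and modulo $9$, hence modulo $18$. So these $3 \cdot 18 = 6\cdot 9$ edges are distinct, and each edge $a_ib_j$ receives exactly one time. By the choice of $T$, so does each edge $a_ic$.

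The times at $a_i$ are congruent to $i$ or $i-1$ modulo $6$, those at $b_j$ are congruent to $j$ or $j-1$ modulo $9$, and those at $c \in C$ lie in $T$. In none of these cases can two of them differ by $2$ or $3$. Finally, $a_0b_0$ has time $0$ and $a_0b_6=a_6b_6$ has time $6$.
\end{proof}

If the indices were not reduced, the edges $a_ib_j$ with $|i-j| \leq 1$ would form a ladder with rungs $a_tb_t$. Our main facets are the squares of this ladder and the closed neighborhoods of its vertices. For $1 \leq t \leq 17$ put
\[
X_t=a_{t-1}b_{t-1}\,\underline{a_tb_t}, \qquad
Y_t=a_{t-1}a_t\,\underline{a_{t+1}b_t}, \qquad
Z_t=b_{t-1}b_t\,\underline{a_tb_{t+1}}.
\]
Here and below, underlining marks the intended new face, except in $X_1,Y_1,Z_1$.

\begin{dfn}\label{ladder}
The \emph{ladder complex} $\Lambda_n \subseteq S_{3,n}$ has the following facets, in this order, with ties broken arbitrarily.
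\begin{enumerate}
\item[\rm (I)] $X_1,Y_1,Z_1$.
\item[\rm (II)] The $4$-subsets of $A$ containing $a_0$, in three batches: those of the form $a_0a_1a_2\,\underline{u}$, then the remaining ones of the form $a_0a_1\,\underline{uv}$, then the remaining ones $a_0\,\underline{uvw}$. After them, the $4$-subsets of $B$ containing $b_0$, arranged in the same way using $b_0,b_1,b_2$.
\item[\rm (III)] $X_t,Y_t,Z_t$, for $t=2,\ldots,17$ in turn.
\item[\rm (IV)] $b_tb_{t+1}\,\underline{a_tc}$, for $t \in T$ and $c \in C$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{shell}
The complex $\Lambda_n$ is steady, shellable and contractible.
\end{thm}

\begin{proof}
The cross edges of $X_t$, $Y_t$ and $Z_t$ are as follows.
\[
\begin{array}{c|l|l}
 & \text{time } t-1 & \text{time } t \\ \hline
X_t & a_{t-1}b_{t-1},\ a_tb_{t-1},\ a_{t-1}b_t & a_tb_t \\
Y_t & a_{t-1}b_t & a_tb_t,\ a_{t+1}b_t \\
Z_t & a_tb_{t-1} & a_tb_t,\ a_tb_{t+1}
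\end{array}
\]
A facet in (II) has no cross edge, and the three cross edges of a facet in (IV) all have time $t$. So $\Lambda_n$ has no long triangle. Every cross edge occurs in the table or in (IV), and the facets in (II) cover all edges and all triangles inside $A$ or inside $B$. Hence $\Lambda_n$ is steady.

We now check \eqref{step} along the given order.
\begin{enumerate}
\item[(I)] The facets $Y_1$ and $Z_1$ each consist of a triangle of $X_1$ and a new vertex, namely $a_2$ and $b_2$.

\item[(II)] The facets in (I) meet $A$ inside $a_0a_1a_2$, so by the order of the batches no underlined set lies in an earlier facet. Deleting an underlined vertex leaves, in the three batches respectively, the triangle $a_0a_1a_2 \subseteq Y_1$, a triangle $a_0a_1u$ covered by the first batch, or a triangle $a_0uv$ covered by the first two. The same holds for $B$.

\item[(III)] By the table, the underlined edge lies in no earlier facet. Deleting $a_t$ or $b_t$ from $X_t$ leaves a triangle of $Z_{t-1}$ or of $Y_{t-1}$, respectively. Deleting an underlined vertex from $Y_t$ or $Z_t$ leaves either a triangle of $X_t$ or a triangle inside one side, which is covered by (II).

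\item[(IV)] The edge $a_tc$ lies in no other facet. Deleting $a_t$ leaves a triangle inside $B$. Deleting $c$ leaves a triangle of $Z_t$, or of $X_1$ if $t=0$.
\end{enumerate}
So the order is a shelling. All new faces have at most three vertices, and $\Lambda_n$ is contractible by (a).
\end{proof}

\section{Counterexamples to Simon's Conjecture}\label{contro}

Propositions \ref{obstruction} and \ref{schedule} and Theorem \ref{shell} show that $\Lambda_n$ is a counterexample for every $n \geq 15$. Its number of facets is
\[
3\cdot 17+\binom{5}{3}+\binom{n-7}{3}+6(n-15),
\]
which is $117$ for $n=15$ and $151$ for $n=16$. Coning, as in \cite{BS}, takes care of the other dimensions.

\begin{thm}\label{main}
Let $d \geq 3$ and $n \geq d+12$. Then some pure, contractible, shellable $d$-dimensional complex on $n$ vertices is not shelling completable, and so $S_{d,n}$ is not extendably shellable. The complex can be taken with $117$ facets if $n=d+12$, and with $151$ facets if $n=d+13$. For $n=d+13$ there is also a shellable $d$-dimensional complex with exactly $175$ facets that is not shelling completable.
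\end{thm}

\begin{proof}
Put $m=n-d+3 \geq 15$ and $\Delta=\Lambda_m$. Let $W$ be a set of $d-3$ new vertices, and let $\Delta'$ be the complex with facets $F \cup W$, where $F$ runs over the facets of $\Delta$. The shelling of $\Delta$ gives a shelling of $\Delta'$ with the same new faces, so $\Delta'$ is shellable, and contractible by (a).

Suppose that a shelling of $S_{d,n}$ begins with the facets of $\Delta'$. The link of $W$ in $S_{d,n}$ is $S_{3,m}$, so (b) yields a shelling of $S_{3,m}$ that begins with the facets of $\Delta$. This contradicts Proposition \ref{obstruction}.

For the last claim, add to $\Lambda_{16}$ any $24$ of the $\binom{9}{4}=126$ subsets of $B \setminus \{b_0\}$ of size $4$. All their triangles are already faces, so the result is shellable and steady, and it has $175$ facets. Taking it as $\Delta$ above, we again find that $\Delta'$ is shellable and not shelling completable.
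\end{proof}

\begin{oss}
The last claim is included only to recover the exact count in \cite[Theorem 4.2]{BS}. For $d=3$ the $24$ extra facets destroy contractibility. The counterpart of the contractible example in \cite{BS} is the smaller complex $\Lambda_{16}$.
\end{oss}

\begin{oss}
In \cite{BS} a pure $d$-dimensional proper subcomplex of $S_{d,n}$ is called \emph{austere} if each missing facet contains at least two minimal non-faces. Continuing the shelling of $\Lambda_{15}$ for as long as possible produces a shellable austere complex on $15$ vertices. We do not claim that $15$ is the minimum.
\end{oss}

\end{document}
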